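\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\mso}{{\sc mso}\xspace}
\newcommand{\cmso}{{\sc cmso}\xspace}
\newcommand{\pmso}{{\sc c}$_2${\sc mso}\xspace}
\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Uniformly definable decompositions]{Uniformly definable decompositions for graphs of bounded cliquewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single transduction, in monadic second-order logic with parity, that decomposes all graphs. On a graph of rankwidth $k$, one of its outputs is a rank decomposition of width $2^{O(k^3)}$, and this tree is also the shape of a cliquewidth decomposition of width bounded in terms of $k$. Neither the formulas nor the number of guessed sets depend on $k$. The same holds for directed graphs, and for matroids representable over finite fields, where the transduction does not depend on the field either.
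\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about monadic second-order logic (\mso) on graphs is obtained by replacing a graph with a tree that describes it, such as a tree decomposition or a cliquewidth decomposition~\cite{CE12,CO00}. It is easy to define the graph inside the tree. Defining a suitable tree inside the graph is much harder, and this is the step needed to show that properties recognized by automata on decompositions can be expressed in logic, as Courcelle conjectured for treewidth~\cite{Cou90}.

Boja\'nczyk and Pilipczuk carried out this step for graphs of bounded treewidth~\cite{BP16,BP22}. For dense graphs, Boja\'nczyk, Grohe and Pilipczuk~\cite{BGP21} treated bounded linear cliquewidth and asked about bounded cliquewidth. Campbell, Guillon, Kant\'e, Kim and Oum~\cite{CGKKO25} proved a counterpart for matroids of bounded pathwidth over a fixed finite field. After results for rankwidth one~\cite{CGKKK25} and rankwidth two~\cite{Kal26}, Siebertz~\cite{Sie26} recently answered the question of~\cite{BGP21}: for every $k$, some \mso transduction produces decompositions of bounded width for all graphs of cliquewidth at most $k$.

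Each of these theorems fixes the width first and then builds a transduction, and the proofs rely on this order. The construction of~\cite{BGP21} is an induction on the depth of a Simon factorization. The construction of~\cite{Sie26} is an induction on rankwidth, with a second induction on the order at which tangles are distinguished. Every step of such an induction guesses new colors and wraps new quantifiers around the previous formulas. This raises the question of whether the logical cost of finding a decomposition has to grow with the width at all.

\subsection*{Our contribution.} We show that it does not. Our main result (Theorem~\ref{thm:main}) is that \emph{one} transduction, which may test the parity of a set, works for all widths at once. It is not told the rankwidth $k$ of its input, it guesses an absolute constant number of bits per vertex, and one of its outputs is a rank decomposition of width $2^{O(k^3)}$. To get a cliquewidth decomposition one only has to write labels on the output tree (Theorem~\ref{thm:cw}). The result also covers directed graphs, and matroids over all finite fields simultaneously (Corollary~\ref{cor:other}). Fixing $k$ gives the theorem of Siebertz with an explicit width bound, except that his transduction does not need parity.

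The proof uses a fixed number of steps, each of which deals with cuts of all ranks simultaneously. Like the proof in~\cite{Sie26}, it first separates tangles and then works around a single tangle, the latter idea going back to Kalampakas~\cite{Kal26}. We also use several established tools: titanic sets~\cite{RS91,HO08}, the lifting of tangles through their contraction~\cite{GGW09}, the smallest minimum separations of Grohe and Schweitzer~\cite{GS16}, and the weak and strong sets of Clark and Whittle~\cite{CW13}. Three ingredients take the place of induction. The first is a way of orienting separations of all orders consistently, using twelve guessed sets. The second is a canonical laminar family, obtained from irreducible flats, that leaves only one relevant rank at each node. The third is a procedure that exhausts the cuts of one rank in three rounds. We use neither Simon's theorem nor any earlier theorem on definable decompositions of bounded width.

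\section{Preliminaries}

\subsection*{Connectivity systems.}
All ground sets are finite and nonempty. A \emph{connectivity system} is a set $V$ with a function $\rho\colon 2^V\to\mathbb N$ such that $\rho(\emptyset)=0$, $\rho(X)=\rho(V-X)$, and
\begin{equation}\label{eq:sub}
\rho(X\cap Y)+\rho(X\cup Y)\leq\rho(X)+\rho(Y).
\end{equation}
Complementing $Y$ gives
\begin{equation}\label{eq:pos}
\rho(X-Y)+\rho(Y-X)\leq\rho(X)+\rho(Y).
\end{equation}
We call $\rho(X)$ the \emph{rank} of $X$. The rank of a Boolean expression is at most the sum of the ranks of its operands, counted with multiplicity. The system is \emph{connected} if only $\emptyset$ and $V$ have rank $0$. A partition $E$ of $V$ gives a \emph{quotient} system, in which a set of blocks has the rank of its union; we identify the set with the union.

A set $U$ \emph{splits} a set $D$ if $D\cap U$ and $D-U$ are both nonempty. Two sets \emph{overlap} if each splits the other. Let $A\subseteq B$, and say that $Z$ is \emph{between} them if $A\subseteq Z\subseteq B$.
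\begin{itemize}
\item $A$ is \emph{linked in} $B$ if no set between them has rank less than $\rho(A)$.
\item $A$ is \emph{weak in} $B$ if some set between them has rank less than $\rho(B)$. Otherwise $A$ is \emph{strong in} $B$.
\end{itemize}
Thus $A$ is strong in $B$ exactly when $V-B$ is linked in $V-A$. Linkedness is transitive: if $A$ is linked in $B$ and $B$ in $C$, then every $Z$ between $A$ and $C$ satisfies $\rho(Z)\geq\rho(Z\cap B)+\rho(Z\cup B)-\rho(B)\geq\rho(A)$.

\subsection*{Hierarchies.}
A family of nonempty sets is \emph{laminar} if no two of them overlap. A \emph{hierarchy} on a set is a laminar family of its subsets that contains the set itself and all its singletons. We view it as a rooted tree and call its sets \emph{nodes}. A \emph{group} is a union of some of the children of one node. The \emph{width} of a hierarchy is the largest rank of a group, and the \emph{branchwidth} of a system is the least width of a hierarchy on $V$.

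This is the usual branchwidth, since every binary refinement of a hierarchy of width $w$ is a branch decomposition of width at most $w$. As in~\cite{BGP21}, nodes with many children must be allowed, because no transduction puts a binary tree on every edgeless graph.

\subsection*{Linear systems.}
A connectivity system is \emph{linear over} a finite field $\F$ if it comes with two vectors $a_v,b_v$ over $\F$ for each $v\in V$, such that
\[\rho(X)=\dim L_X-|X|,\qquad\text{where } L_X=\mathrm{span}\{a_v,b_v\colon v\in X\}.\]
In a linear system, singletons have rank at most $1$. We write $\mathrm{Ind}(A,B)$ if the vectors $a_v$ for $v\in A$ and $b_v$ for $v\in B$ together form a linearly independent family.

\begin{exa}\label{ex}
We have three kinds of linear systems in mind.
\begin{enumerate}
\item For a graph, let $a_v\in\F_2^V$ be the unit vector of $v$ and $b_v$ its row in the adjacency matrix, as in the theory of isotropic systems~\cite{Bou87}. Then $\rho(X)$ is the rank of the submatrix with rows $X$ and columns $V-X$, and the branchwidth is the \emph{rankwidth} of the graph~\cite{OS06}. Here $\mathrm{Ind}(A,B)$ says that for every nonempty $B'\subseteq B$, some vertex outside $A$ has an odd number of neighbors in $B'$.
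\item For a directed graph, do the same over $\F_4=\{0,1,\omega,\omega^2\}$. The entry at $(u,v)$ is $0$, $1$, $\omega$ or $\omega^2$ according to whether neither arc, both arcs, only $uv$, or only $vu$ is present. The matrix is Hermitian, so $\rho$ is symmetric. This gives the rankwidth of Kant\'e and Rao~\cite{KR13}.
\item For a matroid $M$ representable over $\F$, let the vectors $a_v$ represent $M$ and the vectors $b_v$ represent its dual, in two independent subspaces. Then $\rho(X)=r_M(X)+r_M(V-X)-r_M(V)$, and $\mathrm{Ind}(A,B)$ says that $A$ is independent and $B$ is disjoint from some basis.
\end{enumerate}
\end{exa}

Given $\F$ and $k\geq1$, we write $t$ for the number of subspaces of $\F^{2k}$. Thus $2\leq t\leq|\F|^{O(k^2)}$. Finiteness of the field is used only through the next lemma.

\begin{lem}\label{lem:types}
Let $U$ be a set of rank at most $k$ in a linear system, or in a quotient of one. As $B$ ranges over the sets disjoint from $U$, there are at most $t$ different functions
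\[S\mapsto\rho(B\cup S)-\rho(B)\qquad(S\subseteq U).\]
\end{lem}
\begin{proof}
The value at $S$ is $\rho(S)-\dim(L_B\cap L_S)$. The space $L_B\cap L_S$ lies in $\partial=L_U\cap L_{V-U}$, so the function depends only on $L_B\cap\partial$. Since $\dim L_V=|V|$, we have $\dim\partial=2\rho(U)$.
\end{proof}

\subsection*{Logic and transductions.}
The logic \pmso extends \mso with a predicate for even cardinality, and \cmso allows all moduli. Graphs are given by their adjacency relation and matroids by their independence predicate. A \pmso \emph{transduction} guesses a fixed number of sets, takes a fixed number of copies of the input, and defines the output by \pmso formulas, possibly rejecting the guess; see~\cite{CE12,CGKKK25}.

In each case of Example~\ref{ex}, one \pmso formula defines $\mathrm{Ind}$. For directed graphs this is because a vector over $\F_4$ is a pair of sets, and a linear equation is a pair of parity conditions.

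\begin{lem}\label{lem:link}
One \mso formula over $\mathrm{Ind}$ defines linkedness in all linear systems.
\end{lem}
\begin{proof}
The set $A$ is linked in $B$ if and only if $\dim L_{A\cup S}-\dim L_A\geq|S|$ for all $S\subseteq B-A$. Rado's theorem~\cite{Rad42} says that a finite family of sets of vectors has a linearly independent transversal if and only if any $s$ of the sets span dimension at least $s$. Apply it modulo $L_A$. The condition becomes: some maximal independent family of vectors indexed by $A$ stays independent after adding, for each $v\in B-A$, a suitably chosen one of $a_v,b_v$. The choice is a subset of $B-A$.
\end{proof}

From now on, our formulas speak about connectivity systems through the linkedness predicate alone. We call an object \emph{definable} if there is one \pmso formula, with a fixed number of set parameters, that defines the object in every instance under consideration for some choice of the parameters. \emph{The formula is never allowed to depend on $k$, on $\F$, or on the instance.} The choice of the parameters may depend on anything.

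We will need to attach bits to sets rather than to elements. The use of modular counting for this purpose is due to Boja\'nczyk~\cite{Boj23} and Campbell et al.~\cite{CGKKK25}. In the following variant the family need not be definable, which will be important.

\begin{lem}[Coding Lemma]
There is a \pmso formula $\chi(A,Z_1,\ldots,Z_6)$ with the following property. For every laminar family $\mathcal A$ on $V$ and every $\mathcal B\subseteq\mathcal A$, there are $Z_1,\ldots,Z_6\subseteq V$ such that a set $A\in\mathcal A$ satisfies $\chi$ if and only if $A\in\mathcal B$.
\end{lem}
\begin{proof}
Let $w(A)\in\F_2^6$ list the parities of the sets $A\cap Z_i$, let $Q(x)=x_1x_2+x_3x_4+x_5x_6$, and let $\chi$ say that $Q(w(A))=1$.

Every nonzero $a\in\F_2^6$ is a sum $x+y$ of nonzero vectors with any prescribed values $Q(x)$ and $Q(y)$. Indeed, $Q(x)+Q(x+a)$ is a nonconstant affine function of $x$, so we are prescribing $Q(x)$ and one nonzero linear form. For every linear form $\ell$ we have $\sum_x(-1)^{Q(x)+\ell(x)}=\pm8$. Hence there are at least $(64-16)/4=12$ solutions, and only $0$ and $a$ are excluded.

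Extend $\mathcal A$ to a hierarchy. Give the root a nonzero vector with the desired value of $Q$. Going down, use the previous paragraph repeatedly to write the vector of each node as a sum of nonzero vectors for its children, with the desired values of $Q$. The vectors at the leaves determine $Z_1,\ldots,Z_6$.
\end{proof}

\begin{lem}[Refinement Lemma]
Let $\Hh$ be a definable hierarchy.
\begin{enumerate}
\item One can define a \emph{representative} element in every node.
\item Suppose that one formula defines, for every inner node $N$, a hierarchy on the children of $N$. It may use parameters that depend on $N$, each being a set of children of $N$ or a single bit, and it may count children modulo $2$. Then the hierarchy obtained by inserting all these hierarchies into $\Hh$ is definable.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), select one child of each inner node with the Coding Lemma. The representative of $N$ is the unique $x\in N$ such that all nodes $N'$ with $x\in N'\subsetneq N$ are selected. For (2), a node has at most one parent, so the values of one parameter at all nodes together form one subfamily of $\Hh$, which can be coded. Children are counted through their representatives.
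\end{proof}

\section{Main results}

\subsection*{Statement of the main result.}
We say that a transduction \emph{outputs hierarchies} if each output is the tree of a hierarchy on the universe of the input, each leaf being the corresponding input element.

\begin{thm}\label{thm:main}
There is a single \pmso transduction that inputs graphs and outputs hierarchies, such that for every $k$ and every graph of rankwidth $k$, some output has width at most $2^{O(k^3)}$.
\end{thm}

We prove it in the following general form.

\begin{thm}\label{thm:linear}
There is a \pmso formula over $\mathrm{Ind}$, with set parameters, such that for every finite field $\F$, every $k$, and every linear system over $\F$ of branchwidth $k$, some choice of the parameters defines a hierarchy of width at most $|\F|^{O(k^3)}$.
\end{thm}

There is a \pmso transduction that turns every hierarchy, given as a set predicate, into its tree~\cite{CGKKK25}. So we may guess the parameters, reject if they do not define a hierarchy, and apply that transduction. By Example~\ref{ex}, this gives Theorem~\ref{thm:main} and also the following.

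\begin{cor}\label{cor:other}
Theorem~\ref{thm:main} holds for directed graphs. There is also a single \pmso transduction that inputs matroids and outputs hierarchies, such that for every matroid of branchwidth $k$ representable over a finite field $\F$, some output has width at most $|\F|^{O(k^3)}$.
\end{cor}

\subsection*{Cliquewidth and recognizability.}
We use cliquewidth decompositions as in~\cite{BGP21}. Their leaves create colored vertices, a Recolor node applies a function to the colors, and a Join node has any number of arguments and connects vertices from different arguments according to their two colors. The width is the number of colors. A graph of cliquewidth $k$ has rankwidth $O(k)$~\cite{OS06}.

\begin{thm}\label{thm:cw}
There is a single \pmso transduction from graphs to trees, such that for every $k$ and every graph $G$ of cliquewidth $k$, some output can be labelled so as to become a cliquewidth decomposition of $G$ of width $2^{2^{O(k^3)}}$.
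\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:main} and subdivide each edge of the tree. Suppose that the hierarchy has width $w$. Its inner nodes will be Join nodes and the new nodes will be Recolor nodes. Finding the colors is a standard exercise in linear algebra; compare~\cite{DKO20}.

Let $A$ be the adjacency matrix and $N$ an inner node. Take a largest nonsingular submatrix $A[R,C]$, possibly empty, such that $R,C\subseteq N$ and no child of $N$ meets both $R$ and $C$. Then $|R|\leq w$. Call the at most $2w$ children that meet $R\cup C$ special. If $u,v$ lie in different children that are not special, then maximality gives
\[A[u,v]=A[u,C]\,A[R,C]^{-1}A[R,v].\]
Let the color of $u\in N$ at $N$ record which special child contains $u$, if any, and the neighborhood of $u$ across the cut $(Y,V-Y)$, for $Y=N$ and for each special child $Y$. There are $2^{O(w^2)}$ colors, and they determine adjacency between different children. Within one child, the color of $u$ at $N$ depends only on the neighborhood of $u$ outside that child. It is therefore a function of the color of $u$ at the child, and this function labels the Recolor node.
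\end{proof}

For fixed $k$, one may go on to guess the labels and check them, as in the Filter Lemma of~\cite{BGP21}. The argument of~\cite[Theorem~3.5]{BGP21} then shows that a class of bounded cliquewidth is recognizable if and only if it is \cmso-definable, which was first proved by Siebertz~\cite{Sie26}. In the resulting decomposer, only the labelling depends on $k$.

\section{The proof strategy}\label{sec:strategy}

We now reduce Theorem~\ref{thm:linear} to three lemmas. The natural way to decompose a set is to divide it into two smaller sets without increasing the rank, and to repeat. Our first aim is to isolate the places where this is impossible.

\begin{defi}
Let $Y$ be a set in a connected system.
\begin{itemize}
\item $Y$ is \emph{prime} if $|Y|\geq2$ and $Y$ is not a union of two proper subsets of rank at most $\rho(Y)$.
\item $Y$ is \emph{titanic} if it is not a union of three sets that are weak in $Y$.
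\item A \emph{pair} $(Y,\bar Y)$ consists of two disjoint sets, both prime and titanic, each linked in the complement of the other. We call them the \emph{sides} of the pair.
\end{itemize}
\end{defi}

The two sides of a pair have the same rank, but they need not cover $V$. All three notions are definable without parameters. For primality, note that a proper subset $A$ of $Y$ with $\rho(A)\leq\rho(Y)$ extends to a proper subset that is linked in $Y$, namely a minimal set of least rank between $A$ and $Y$.

\begin{lem}[Pair Lemma]
In connected linear systems one can define a laminar family $\Ff$ that consists of sides of pairs and contains at least one side of every pair.
\end{lem}

This lemma makes no assumption about width. Adding $V$ and the singletons turns $\Ff$ into a hierarchy. The \emph{torso} at an inner node $N$ is the quotient whose elements are the children of $N$ and, if $N\neq V$, the set $V-N$.

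\begin{defi}
A set $B$ is \emph{heavy} if it cannot be covered by one element together with three sets that are weak in $B$. A \emph{knot} is a heavy prime set. A set $X$ is \emph{clean} if no knot is a subset of $X$ that is linked in $X$.
\end{defi}

\begin{lem}[Cover Lemma]
Let $\Ff$ be as in the Pair Lemma, in a system of branchwidth $k$, and let $E$ be a torso. Then linkedness in $E$ agrees with linkedness in $V$, every element of $E$ has rank at most $k$, and $E$ is covered by at most $17$ proper subsets that are clean in the system $E$ and have rank at most $k$.
\end{lem}

\begin{lem}[Clean Lemma]
Let $E$ be a quotient of a connected linear system, with all elements of rank at most $k$. Let $X$ be a nonempty proper subset of $E$ that is clean and has rank at most $k$. Then one can define in $E$ a hierarchy on $X$ of width $O(k\,t^{k+2})$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
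By Lemma~\ref{lem:link} we may use the linkedness predicate. The sets of rank $0$ form a Boolean algebra, and they are the sets linked in $V$. Each atom of this algebra is a connected linear system of branchwidth at most $k$. The atoms are disjoint, so they can be treated in parallel and placed under a common root. Hence we may assume that the system is connected and $|V|\geq2$, so $k\geq1$.

Take the hierarchy given by the Pair Lemma. In the torso at a node $N$, guess sets $X_1,\ldots,X_{17}$ as in the Cover Lemma, and apply the Clean Lemma to each nonempty one. Restrict the $i$-th hierarchy to
\[(N\cap X_i)-(X_1\cup\dots\cup X_{i-1}),\]
and place the restrictions under the root $N$. Every group of a restriction is the trace of an original group, so ranks grow by $O(k)$. A parameter in the torso is a set of children of $N$ together with one bit for $V-N$. The Refinement Lemma therefore gives a definable hierarchy on $V$ of width $O(k\,t^{k+2})\leq|\F|^{O(k^3)}$.
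\end{proof}

\section{Proof of the Pair Lemma}

We have to decide which side of each pair is the lower one. Choosing a root element is not enough, since it may lie on neither side of a pair. This can happen separately at every rank, so we will need a new root at every rank, and all these roots must be stored in the same few sets.

\subsection{Tangles}\label{sec:tangles}

This subsection applies to all connected systems with at least two elements.

A \emph{tangle} of order $\theta\geq1$ declares, for each set $X$ of rank less than $\theta$, one of $X$ and $V-X$ \emph{big} and the other \emph{small}. It is required that no three small sets cover $V$ and that no singleton is big~\cite{RS91}. Consequently, a set of rank less than $\theta$ is small if it is covered by two small sets, and big if it contains the intersection of two big sets. The order of a tangle is at most the branchwidth: in a binary hierarchy of width less than $\theta$ there could be no minimal big node.

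Restricting a tangle to the sets of rank below some bound gives a \emph{truncation}; a tangle counts as a truncation of itself. There is only one tangle of order $1$, so truncation arranges the tangles in a tree. Two different tangles of order $r+1$ are \emph{siblings} if they have the same truncation of order $r$. A set \emph{separates} $\sigma$ from $\sigma'$ if it is $\sigma$-big and $\sigma'$-small. For siblings of order $r+1$, such a set has rank exactly $r$.

\begin{lem}\label{lem:sib}
Let $\sigma,\sigma'$ be siblings with common truncation $\tau$ of order $r$, and let $X$ separate $\sigma$ from $\sigma'$.
\begin{enumerate}
\item If $U$ is small in both $\sigma$ and $\sigma'$, then $U\cap X$ and $U-X$ have rank at most $\rho(U)$.
\item A subset of $X$ is weak in $X$ if and only if it is contained in a $\tau$-small set.
\item There is a smallest set $Y(\sigma,\sigma')$ separating $\sigma$ from $\sigma'$. It is a minimal $\sigma$-big set, and it is prime.
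\end{enumerate}
\end{lem}
\begin{proof}
For (1), the sets $X\cup U$ and $X-U$ have rank at least $r$, as otherwise they would separate $\sigma$ from $\sigma'$. Apply~\eqref{eq:sub} and~\eqref{eq:pos}. For (2), a subset of $X$ of rank less than $r$ is $\sigma'$-small and hence $\tau$-small. The converse follows from (1).

For (3), if $X$ and $X'$ both separate, then $X\cap X'$ and $X\cup X'$ have rank at least $r$, for the same reason as before. So both have rank $r$, and $X\cap X'$ separates. Every $\sigma$-big subset of a separating set separates, which gives minimality. A minimal big set is prime, since it is neither a singleton nor a union of two small sets.
\end{proof}

The sets $Y(\sigma,\sigma')$ and $Y(\sigma',\sigma)$ are disjoint, since the complement of the second separates $\sigma$ from $\sigma'$. Each is linked in the complement of the other.

\begin{lem}\label{lem:cross}
Let $Y=Y(\sigma,\sigma')$ and $\bar Y=Y(\sigma',\sigma)$ for siblings $\sigma,\sigma'$, and let $Z,\bar Z$ be obtained in the same way from two further siblings.
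\begin{enumerate}
\item If $Z$ is small in both $\sigma$ and $\sigma'$, then $Z\subseteq Y$ or $Z\cap Y=\emptyset$.
\item If $Z$ is $\sigma$-big and $\bar Z\cap Y=\emptyset$, then $Y\subseteq Z$.
\item If $Y$ and $Z$ overlap, then $\bar Z\subseteq Y$ and $\bar Y\subseteq Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from Lemma~\ref{lem:sib}(1), as $Z$ is prime. In (2), the set $Y\cup Z$ lies between $Z$ and $V-\bar Z$, so its rank is at least $\rho(Z)$. Hence $\rho(Y\cap Z)\leq\rho(Y)$. Then $Y\cap Z$ is $\sigma$-big, and so equals $Y$.

For (3), assume by symmetry that $\rho(Z)\leq\rho(Y)$. By (1), $Z$ is not small in both $\sigma$ and $\sigma'$. It does not separate $\sigma$ from $\sigma'$, since $Y\not\subseteq Z$. Suppose that it is big in both. Then $\bar Z$ is small in both, and it meets $Y$ by (2), so $\bar Z\subseteq Y$ by (1). Now (2), applied to $\bar Y$, gives $\bar Y\subseteq Z$. In the remaining case $Z$ separates $\sigma'$ from $\sigma$. Then again $\bar Y\subseteq Z$, and the two ranks are equal, so the same argument with the roles exchanged gives $\bar Z\subseteq Y$.
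\end{proof}

A formula cannot quantify over tangles, but it can quantify over pairs. The next two lemmas connect the two notions.

\begin{lem}\label{lem:prime}
Let $Y\neq V$ be prime of rank $r$, and let $V-Y$ be titanic. Call a set $U$ of rank at most $r$ small if $U\cap Y$ is a proper subset of $Y$ of rank at most $r$. This defines a tangle $\sigma_Y$ of order $r+1$. It is the only tangle of this order in which $Y$ is a minimal big set.
\end{lem}
\begin{proof}
Let $\rho(U)\leq r$. One of $U-Y$ and $V-Y-U$ has rank at least $r$; after complementing $U$ if necessary, the second one does. Then $\rho(U\cap Y)\leq r$ by~\eqref{eq:sub}. So $U$ is small, unless it contains $Y$, in which case $V-U$ is small.

Suppose that small sets $U_1,U_2,U_3$ cover $V$. Since $V-Y$ is titanic, we may assume that $\rho(U_1-Y)\geq r$. Then $\rho(Y-U_1)\leq r$ by~\eqref{eq:pos}, and primality forces $Y-U_1=Y$. Now $U_2\cap Y$ and $U_3\cap Y$ cover $Y$, a contradiction. In particular a set and its complement are not both small. Singletons of rank at most $r$ are small. So we have a tangle, and $Y$ is a minimal big set in it.

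If $Y$ is a minimal big set of a tangle $\sigma$ of order $r+1$, then no $\sigma_Y$-small set $U$ is $\sigma$-big, because $U\cap Y$ would be $\sigma$-big as well. Hence $\sigma=\sigma_Y$.
\end{proof}

\begin{lem}\label{lem:pairs}
If $(Y,\bar Y)$ is a pair, then $V-Y$ and $V-\bar Y$ are titanic, the tangles $\sigma_Y,\sigma_{\bar Y}$ are siblings, and $Y=Y(\sigma_Y,\sigma_{\bar Y})$. Conversely, if $\sigma,\sigma'$ are siblings and $Y(\sigma,\sigma')$, $Y(\sigma',\sigma)$ are titanic, then these sets form a pair whose tangles are $\sigma$ and $\sigma'$.
\end{lem}
\begin{proof}
Let $r$ be the rank of the sides. If $A\subseteq V-Y$ has rank less than $r$, then so does $A\cap\bar Y$, because $\rho(A\cup\bar Y)\geq r$. Since $\bar Y$ is titanic, so is $V-Y$. The same holds for $V-\bar Y$.

The two tangles differ, as they have disjoint big sets. Suppose that a set $U$ of rank less than $r$ separates $\sigma_Y$ from $\sigma_{\bar Y}$. Then $\rho(U\cap Y)\geq r$, so $U'=U\cup Y$ has rank less than $r$, and $U'$ is $\sigma_{\bar Y}$-small. The same reasoning shows that $(V-U')\cup\bar Y$ has rank less than $r$. This set lies between $\bar Y$ and $V-Y$, a contradiction. So the tangles are siblings. The other assertions follow from Lemmas~\ref{lem:sib}(3) and~\ref{lem:prime}.
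\end{proof}

\subsection{Levels and tips}

We return to a connected linear system. The \emph{level} of a side $Y$ is the truncation of $\sigma_Y$ of order $\rho(Y)$. A tangle is called a level if it is the level of some side. The two sides of a pair have the same level. Conversely, two disjoint sides $Y,Z$ of the same level $\tau$ form a pair, since a set of smaller rank between $Y$ and $V-Z$ would be both $\tau$-big and $\tau$-small.

First we check that a formula can compare levels.

\begin{lem}\label{lem:trunc}
Let $Y,Z$ be sides with levels $\tau,\tau'$. Then $\tau'$ is a truncation of $\tau$ if and only if every subset of $Y$ that is weak in $Z$ or weak in $V-Z$ is also weak in $Y$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:sib}(2) applies to each of $Y$, $Z$ and $V-Z$, and gives the implication from left to right. Suppose that $\tau'$ is not a truncation of $\tau$. We need a set that is strong in $Y$, lies in $Z$ or in $V-Z$, and is contained in a $\tau'$-small set.

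If some set $U$ is $\tau$-big and $\tau'$-small, then $Y-U$ is weak in $Y$. As $Y$ is titanic, one of $Y\cap U\cap Z$ and $(Y\cap U)-Z$ is as required. Otherwise $\tau$ is a proper truncation of $\tau'$. Take a minimal set $A$ that is strong in $Y$ and lies in $Z$ or in $V-Z$, and take $a\in A$. Then $A-\{a\}$ lies in a $\tau$-small set $U$. Since $\rho(\{a\})\leq1$, the set $U\cup\{a\}$ has rank at most $\rho(Y)<\rho(Z)$. It is a union of two $\tau'$-small sets, so it is $\tau'$-small.
\end{proof}

A \emph{tip} of a level is an inclusion-minimal side of that level. If $\Lambda$ is a tip and $(Y,\bar Y)$ is a pair of the same level, then $\Lambda$ and $Y$ do not overlap, since Lemma~\ref{lem:cross}(3) would give $\Lambda=\bar Y$. Hence
\begin{equation}\label{eq:tip}
\Lambda\subseteq Y\quad\text{or}\quad(Y,\Lambda)\text{ is a pair.}
\end{equation}
In particular, the tips of a level are pairwise disjoint, and there are at least two of them. Tips will serve as our roots, for the following reason.

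\begin{lem}\label{lem:meet}
Let $Y,Z$ be overlapping sides with levels $\tau,\tau'$, and let $\tau_0$ be the greatest common truncation of $\tau$ and $\tau'$. Then $\tau_0$ is a level, and each of its tips is contained in $Y$ or in $Z$.
\end{lem}
\begin{proof}
If $\tau_0=\tau$ and a tip $\Lambda$ is not contained in $Y$, then $(Y,\Lambda)$ is a pair, and $\Lambda\subseteq Z$ by Lemma~\ref{lem:cross}(3). The case $\tau_0=\tau'$ is symmetric.

Otherwise $\tau$ and $\tau'$ have truncations $\pi$ and $\pi'$ that are siblings extending $\tau_0$. Put $P=Y(\pi,\pi')$ and $\bar P=Y(\pi',\pi)$, and let $(Y,\bar Y)$ be a pair. The set $P$ is $\tau$-big and $\bar P$ is $\tau$-small. By Lemma~\ref{lem:cross}(1), $\bar P$ is disjoint from one of $Y,\bar Y$, and by Lemma~\ref{lem:cross}(2) this side is contained in $P$. It is titanic, so by Lemma~\ref{lem:sib}(2) it is not covered by three $\tau$-small sets. Then neither is $P$, so $P$ is titanic. Symmetrically, so is $\bar P$. Thus $(P,\bar P)$ is a pair of level $\tau_0$.

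The set $P$ is $\tau'$-small, so it is contained in $Z$ or disjoint from $Z$. Since $Y$ overlaps $Z$, this gives $Y\not\subseteq P$. Symmetrically $Z\not\subseteq\bar P$, so $P$ meets $Z$ by Lemma~\ref{lem:cross}(2). Hence $P\subseteq Z$.

It remains to consider a tip $\Lambda$ of $\tau_0$ that is not contained in $P$. Then $(P,\Lambda)$ is a pair. As $Y\not\subseteq P$, Lemma~\ref{lem:cross}(2) shows that $\Lambda$ meets $Y$. As $\Lambda$ is $\tau$-small, Lemma~\ref{lem:cross}(1) gives $\Lambda\subseteq Y$.
\end{proof}

\subsection{Orienting the pairs}

Tips of different levels may overlap, so we cannot code a choice of tips at all levels. We make a choice only where the lower levels have not already provided one.

Go through the levels by increasing order. Call a level \emph{fresh} if none of its tips contains a tip chosen at one of its proper truncations. At a fresh level, choose two different tips, a first and a second. At other levels choose nothing. In the end,
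\begin{itemize}
\item[($\star$)] every level has a tip that contains a tip chosen at one of its truncations.
\end{itemize}

\begin{clm}
The tips of all fresh levels together form a laminar family.
\end{clm}
\begin{proof}
Suppose that tips $Y,Z$ of fresh levels $\tau,\tau'$ overlap. Then $\tau\neq\tau'$. If $\tau'$ is a truncation of $\tau$, then one of the two tips chosen at $\tau'$ is disjoint from $Z$. It lies in $Y$ by Lemma~\ref{lem:meet}, so $\tau$ is not fresh. The opposite case is symmetric. If the levels are incomparable, apply~($\star$) to their greatest common truncation. By Lemma~\ref{lem:meet}, $Y$ or $Z$ contains a tip chosen at a proper truncation of both levels, again a contradiction.
\end{proof}

A side determines its level. So we can use the Coding Lemma twice to give every set two bits, in such a way that at a fresh level the first bit selects exactly the first chosen tip and the second bit selects exactly the second. We have no control over the bits at other levels, and we will not need any.

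If at some level each of the two bits selects exactly one tip, call these tips the first and second \emph{beacon} of the level. The \emph{list} of a level consists of the beacons of all its truncations, sorted by increasing order of the truncation, with first beacons before second ones. Put $Y$ in $\Ff$ if there is a pair $(Y,\bar Y)$ with the following property:
\begin{quote}
some beacon on the list of its level is contained in $Y$ or in $\bar Y$, and the earliest such beacon is contained in $\bar Y$.
\end{quote}
By Lemma~\ref{lem:trunc}, the family $\Ff$ is definable.

Every pair $(Y,\bar Y)$ has a side in $\Ff$. This is clear if $Y$ contains a beacon from the list. Otherwise, by~($\star$), take a tip $\Lambda$ of the same level that contains such a beacon. By~\eqref{eq:tip}, $(Y,\Lambda)$ is a pair, and it witnesses that $Y\in\Ff$.

Finally, suppose that $Y,Z\in\Ff$ overlap, with witnessing pairs $(Y,\bar Y)$ and $(Z,\bar Z)$. Then $\bar Y\subseteq Z$ and $\bar Z\subseteq Y$. The lists of their levels both begin with the list of the greatest common truncation. By~($\star$) and Lemma~\ref{lem:meet}, some beacon on this common list lies in $Y$ or in $Z$. Let $\Lambda$ be the earliest beacon on it that lies in one of $Y,\bar Y,Z,\bar Z$, say in $Y$ or in $\bar Y$. By the choice of the first pair, $\Lambda\subseteq\bar Y\subseteq Z$. By the choice of the second pair, it follows that $\Lambda\subseteq\bar Z$. But $Z$ and $\bar Z$ are disjoint. So $\Ff$ is laminar, and the Pair Lemma is proved.

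\section{Proof of the Cover Lemma}

This section is purely combinatorial. Let $E$ be the torso at a node $N$, and write $p$ for the element $V-N$, if it exists. By Lemma~\ref{lem:pairs}, every element of $E$ is a titanic subset of $V$ of rank at most $k$, and if it is not a singleton then its complement is titanic as well. Every element other than $p$ is a singleton or a prime set.

\subsection{Rounding}

We first show that passing to the torso creates no new highly connected parts. This is a variant of the lifting argument of~\cite{GGW09}.

Let $U\subseteq V$. A \emph{rounding} of $U$ is a subset of $E$ obtained as follows. An element $e$ may be included if $\rho(e\cap U)\geq\rho(e)$, and may be omitted if $\rho(e-U)\geq\rho(e)$. Since $e$ is titanic, at least one option is available. Elements contained in $U$ must be included and elements disjoint from $U$ must be omitted. The complement of a rounding of $U$ is a rounding of $V-U$. We need two further properties.
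\begin{itemize}
\item[(R1)] Every rounding has rank at most $\rho(U)$. If $U$ splits a prime element, then some rounding has rank less than $\rho(U)$.
\item[(R2)] If three subsets of $V$ cover a set of elements of $E$, then they have roundings that cover it.
\end{itemize}
For (R1), add or remove the elements one at a time, using~\eqref{eq:sub} or~\eqref{eq:pos}. If a prime element $e$ is split, then one of its two parts has rank greater than $\rho(e)$, so one step can be made strict. Property (R2) holds because the elements are titanic. By (R1), linkedness means the same in $E$ and in $V$.

Let $\sigma$ be a tangle of order $\theta$ in $E$, and let $U\subseteq V$ have rank less than $\theta$. We claim that the roundings of $U$ are all big or all small. It is enough to compare two roundings $R$ and $R\cup e$ that differ in one element $e$, which is then not a singleton. The titanic set $V-e$ is the union of $R$ and $V-R-e$, both of rank less than $\theta$. So $\rho(e)<\theta$ and $e$ is small, which proves the claim.

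Declare $U$ big if its roundings are big. By (R2) this gives a tangle of order $\theta$ in $V$, the \emph{lift} of $\sigma$. No subset of a single element of $E$ is big in the lift, and siblings have sibling lifts. In particular, tangles in $E$ have order at most $k$.

\begin{lem}\label{lem:noknots}
No two knots of $E$ form a pair in $E$.
\end{lem}
\begin{proof}
Suppose that knots $B,\bar B$ do, with rank $r$. Let $\sigma,\sigma'$ be the lifts of $\sigma_B,\sigma_{\bar B}$, and put $Y=Y(\sigma,\sigma')\subseteq B$ and $\bar Y=Y(\sigma',\sigma)\subseteq\bar B$.

Every rounding of $Y$ is a $\sigma_B$-big subset of $B$, so it equals $B$ and has rank $r$. By (R1), $Y$ splits no prime element, so $Y$ contains all elements of $B$ except possibly $p$. If $Y$ were a union of three sets of rank less than $r$, then suitable roundings of these sets would be weak in $B$ and would cover all of $B$ except $p$. This is impossible, as $B$ is heavy. So $Y$ is titanic, and so is $\bar Y$.

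Thus $(Y,\bar Y)$ is a pair in $V$, and we may assume that $Y\in\Ff$. By laminarity, either $Y$ lies inside an element of $E$, or $Y\supseteq N$ and hence $\bar Y\subseteq p$. In both cases a subset of a single element is big in a lift, a contradiction.
\end{proof}

\subsection{Finding the clean sets}

We now work in $E$ only. Call a tangle \emph{robust} if $E$ cannot be covered by four small sets and one element. The tangle of order $1$ is robust. Fix a robust tangle of maximum order $\theta$; the words big and small refer to it. We know that $\theta\leq k$.

Call a small set \emph{settled} if it has no small superset of smaller rank. Every small set is contained in a settled one.

\begin{clm}\label{cl:settled}
Settled sets are clean.
\end{clm}
\begin{proof}
Let $B$ be linked in a settled set $X$. For every small $U\supseteq B$ we have $\rho(U\cup X)\geq\rho(X)$, and hence $\rho(B)\leq\rho(U\cap X)\leq\rho(U)$. So $B$ is settled.

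Suppose that $B$ is a knot, of rank $r$. Let $\bar B$ be a minimal big subset of $E-B$ of rank at most $r$; it is prime. No set between $B$ and $E-\bar B$ has rank less than $r$, as such a set would be small. So $\rho(\bar B)=r$, and each of $B,\bar B$ is linked in the complement of the other. A subset of $\bar B$ of rank less than $r$ is small, since otherwise its complement would show that $B$ is not settled. By robustness, $\bar B$ is heavy. This contradicts Lemma~\ref{lem:noknots}.
\end{proof}

Singletons are clean too. So we are done if $E$ is covered by twelve small sets and five elements. Assume that it is not.

Call a set \emph{light} if it is covered by three small sets and one element. Call a set \emph{balanced} if it has rank at most $\theta$ and neither it nor its complement is light. A balanced set exists: otherwise the light sets of rank at most $\theta$ would be the small sets of a robust tangle of order $\theta+1$.

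Let $X$ be balanced. Its rank is exactly $\theta$, and its subsets of smaller rank are small; in particular it is titanic. For every small $U$ we have $\rho(X\cup U)\geq\theta$, since otherwise $X$ or $E-X$ would be covered by two small sets. Hence $\rho(U\cap X)\leq\rho(U)$.

\begin{clm}\label{cl:bal}
A knot $B$ that is linked in a balanced set $X$ is balanced.
\end{clm}
\begin{proof}
If $\rho(B)<\theta$, then $B$ is small, and every small $U\supseteq B$ satisfies $\rho(B)\leq\rho(U\cap X)\leq\rho(U)$. This contradicts Claim~\ref{cl:settled}. So $\rho(B)=\theta$. For every small $U$, the set $B\cup(U\cap X)$ has rank at least $\theta$, so $\rho(B\cap U)\leq\rho(U\cap X)<\theta$. Since $B$ is heavy, it is not light. Its complement contains $E-X$, so it is not light either.
\end{proof}

If there is no balanced knot, then any balanced set and its complement are clean, and we are done. Otherwise let $B$ be a minimal balanced knot. Two disjoint balanced knots would form a pair, because every set of rank less than $\theta$ is light or has a light complement. So $E-B$ is clean, by Claim~\ref{cl:bal} and Lemma~\ref{lem:noknots}.

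The set $E-B$ is balanced, hence titanic, so Lemma~\ref{lem:prime} gives a tangle $\sigma_B$ of order $\theta+1$. This tangle is not robust. Hence $B$ is covered by one element and four proper subsets of rank at most $\theta$. Let $A$ be one of these subsets. If $A$ is weak in $B$, then it lies in a settled set. Otherwise $A$ is linked in $B$. A knot linked in $A$ would then be linked in $B$, hence balanced, contrary to minimality; so $A$ is clean. Altogether $E$ is covered by six clean proper subsets of rank at most $k$. This proves the Cover Lemma.

\section{Proof of the Clean Lemma}

A clean set may contain cuts of many different ranks, nested in one another. In this section we build a canonical hierarchy in which each node has only one rank left to deal with. That rank is handled by the following statement, whose proof is given in Section~\ref{sec:fixed}.

\begin{lem}[Fixed Rank Lemma]
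In a quotient of a linear system, let $Y$ be a clean set of rank $r$, where $1\leq r\leq k$. Let $P\subseteq Y$ be nonempty, and let $q\geq1$ be such that every set weak in $Y$ contains at most $q$ elements of $P$. Then one can define a hierarchy on $P$, using as parameters only $Y$ and subsets of $P$, in which every group is the intersection of $P$ with a Boolean expression with $O(tq)$ operands. Each operand is a set of rank at most $r$ or a singleton in $P$.
\end{lem}

As always, the formula does not depend on $r$ or $q$. Let $E$ and $X$ be as in the Clean Lemma.

\subsection{Flats and holes}

A set $F\subseteq X$ is a \emph{flat} if all its proper supersets in $X$ have larger rank. For $A\subseteq X$, the sets of least rank between $A$ and $X$ are closed under union, by~\eqref{eq:sub}. Let $\cl(A)$ be the largest of them. It is the smallest flat containing $A$. Indeed, if $F\supseteq A$ is a flat and $C=\cl(A)$, then $\rho(C\cap F)\geq\rho(C)$, so $\rho(C\cup F)\leq\rho(F)$ and $C\subseteq F$. It follows that flats are closed under intersection.

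Flats are definable without parameters: $F$ is a flat if and only if it is linked in $X$ and weak in each of its proper supersets in $X$.

A \emph{hole} is a nonempty flat that is not a union of two smaller flats. Thus, if a hole $H$ equals $A\cup B$, then $H=\cl(A)$ or $H=\cl(B)$. In particular,
\begin{equation}\label{eq:hole}
H=\cl(H-F)\quad\text{for every flat $F$ that does not contain the hole $H$.}
\end{equation}

\begin{clm}\label{cl:traces}
Let $U\subseteq E$ have rank at most $k$. As $H$ ranges over the flats with $H=\cl(H-U)$, the set $H\cap U$ takes at most $t$ values.
\end{clm}
\begin{proof}
The set $H\cap U$ is the largest $S\subseteq U\cap X$ that minimizes $\rho((H-U)\cup S)$. Apply Lemma~\ref{lem:types}.
\end{proof}

\subsection{Cores}

Holes may overlap, and we deal with this by deleting the shared parts from all of them. If $H$ is a hole or $H=X$, then its \emph{core} $H^\circ$ is obtained by removing from $H$ all holes that overlap $H$. Note that $X^\circ=X$.

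\begin{clm}\label{cl:cores}
If $H\subseteq H'$ and $H$ meets $H'^\circ$, then $H^\circ\subseteq H'^\circ$. The nonempty cores form a laminar family, and they have rank at most $k$.
\end{clm}
\begin{proof}
Suppose that a hole $H''$ overlaps $H'$ and meets $H^\circ$. It does not overlap $H$ and is not contained in $H$, so it contains $H$. But then $H$ misses $H'^\circ$. This proves the first assertion. If two cores meet, then the sets they come from do not overlap, so the cores are nested by the first assertion.

For the rank, start from $W=E-H$, which has rank $\rho(H)\leq k$, and add the holes $H''$ that overlap $H$ one at a time. At each step $W\cap H''$ contains $H''-H$, so it has rank at least $\rho(H'')$ by~\eqref{eq:hole}. By~\eqref{eq:sub} the rank of $W$ does not grow. At the end $W=E-H^\circ$.
\end{proof}

\begin{clm}\label{cl:count}
A flat of rank $j$ is covered by the cores of at most $t^j-1$ holes contained in it.
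\end{clm}
\begin{proof}
We use induction on $j$. By connectedness, a flat of rank $0$ is empty. A nonempty flat that is not a hole is a union of two flats of smaller rank. A hole $F$ is the union of $F^\circ$ and the sets $F\cap H$, for holes $H$ that overlap $F$. These sets are flats of smaller rank, and by~\eqref{eq:hole} and Claim~\ref{cl:traces} there are at most $t$ of them. In both cases $1+t(t^{j-1}-1)\leq t^j-1$ cores suffice.
\end{proof}

\begin{clm}\label{cl:split}
Among pairwise disjoint cores of holes, a set $U$ of rank at most $k$ splits at most $2t$.
\end{clm}
\begin{proof}
Every hole $H$ equals $\cl(H-U)$ or $\cl(H\cap U)$. By the symmetry between $U$ and $E-U$, it is enough to show that at most $t$ of the split cores come from holes of the first kind. Otherwise, by Claim~\ref{cl:traces}, two such holes satisfy $H\cap U=H'\cap U$. Then $H^\circ$ meets $H'$, and $H'^\circ$ meets $H$. So the holes are nested, and by Claim~\ref{cl:cores} their cores are nested, a contradiction.
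\end{proof}

\subsection{Completing the proof of the Clean Lemma}

The nonempty cores and the singletons form a hierarchy on $X$ that is definable from $X$. Its nodes have rank at most $k$. Let $N$ be an inner node. The sets with core $N$ are nested; let $Y$ be the smallest. Let $P$ consist of the representatives of the children of $N$.

The flat $Y$ is linked in $X$, so it is clean, by transitivity of linkedness. A set that is weak in $Y$ lies in a flat properly contained in $Y$. By Claim~\ref{cl:count}, it is covered by the cores of at most $t^k$ holes properly contained in $Y$. If such a core meets $N$, then it is contained in $N$ by Claim~\ref{cl:cores}, and it differs from $N$ by the choice of $Y$. So it lies within one child. Hence the Fixed Rank Lemma applies with $q=t^k$. It gives a hierarchy on $P$, that is, on the children of $N$. We insert all these hierarchies using the Refinement Lemma.

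It remains to bound the width. For $U\subseteq E$, let $\widehat U$ be the union of the children of $N$ whose representatives lie in $U$. The map $U\mapsto\widehat U$ commutes with the Boolean operations, complements being taken in $N$. If $U$ is a singleton in $P$, then $\widehat U$ is a child. If $\rho(U)\leq k$, then by Claim~\ref{cl:split} we get $\widehat U$ from $U\cap N$ by adding or removing at most $2t$ children. In both cases $\rho(\widehat U)\leq(2t+2)k$. So every group has rank $O(tq\cdot tk)=O(k\,t^{k+2})$, as required.

\section{Proof of the Fixed Rank Lemma}\label{sec:fixed}

We start from a decomposition of $Y$ that need not be definable. It guides the choice of the parameters, and at the end it certifies that the sets left undivided by our formula are small.

\subsection{Setup}

In this section, all sets are subsets of $Y$, and weak and strong mean weak and strong in $Y$. Elements of $P$ are called \emph{points}. Every set with more than $q$ points is strong. A \emph{member} is a strong set of rank at most $r$, and hence exactly $r$. Equivalently, it is a set that is both strong and linked in $Y$, so members are definable. By~\eqref{eq:sub} and~\eqref{eq:pos}, any members $U,U'$ satisfy the following.
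\begin{itemize}
\item[(M1)] If $U\cap U'$ is strong, then $U\cap U'$ and $U\cup U'$ are members.
\item[(M2)] If $U-U'$ and $U'-U$ are strong, then both are members.
\end{itemize}

A set $B$ of rank at most $r$ with more than $3q+1$ points is a member and is heavy. As $Y$ is clean, $B$ is not prime. So it is a union of two proper subsets of rank at most $r$, and by~\eqref{eq:pos} these can be taken disjoint. Starting from $Y$ and dividing in this way, we get a binary tree $\Tt$ of sets of rank at most $r$, whose leaves have at most $3q+1$ points each.

Put $M=(2t+5)q$. If $|P|<M$, then the hierarchy consisting of $P$ and its singletons is as required. Otherwise let $B_1,\ldots,B_n$ be the minimal nodes of $\Tt$ that have at least $M$ points. They are pairwise disjoint members, and each has fewer than $2M$ points.

\subsection{Anchors}

Rule (M1) needs a strong intersection. To guarantee one, we define disjoint strong sets, called anchors, and then consider only members that do not split them. The difficulty is to tell the anchors apart with a fixed number of parameters.

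Call a point $x\in B_i$ \emph{generic} if the following holds for every member $U$ such that $U-B_i$ is strong: if $x\in U$, then $U\cup B_i$ is a member, and if $x\notin U$, then $U-B_i$ is a member.

\begin{clm}
Each $B_i$ has at least $5q$ generic points.
\end{clm}
\begin{proof}
Let $U$ be a member such that $O=U-B_i$ is strong. The sets $S\subseteq B_i$ for which $O\cup S$ is a member are those that minimize $\rho(O\cup S)$. By (M1), there is a smallest one, $S^-$, and a largest one, $S^+$. By Lemma~\ref{lem:types}, there are at most $t$ possibilities for $(S^-,S^+)$ as $U$ varies. Discard the points of every set $S^+$ or $B_i-S^-$ that is weak. At most $2tq$ points are discarded.

Let $x$ be a remaining point. If $x\in U$, then $x\in S^+$, so $S^+$ is strong, and (M1) for $O\cup S^+$ and $B_i$ shows that $O\cup B_i$ is a member. If $x\notin U$, then $x\in B_i-S^-$, so this set is strong, and (M2) for $O\cup S^-$ and $B_i$ shows that $O$ is a member.
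\end{proof}

Choose a generic point $x_i$ in each $B_i$. A \emph{neighborhood} of $x_i$ is a member that contains $x_i$, contains no other $x_j$, and is not a union of two weak sets. For example, $B_i$ is one. Say that different indices $i,j$ are \emph{in conflict} if a neighborhood of $x_i$ contains a generic point of $B_j$, or the same holds with $i$ and $j$ exchanged.

\begin{clm}\label{cl:conflict}
If $i,j$ are in conflict, then some member contains $B_i\cup B_j$ and is disjoint from all other sets $B_l$.
\end{clm}
\begin{proof}
Let $U$ be a neighborhood of $x_i$ that contains a generic point of $B_j$. One of $U\cap B_i$ and $U-B_i$ is strong, so $U\cup B_i$ is a member, by (M1) or by genericity. By genericity again, $U\cup B_i\cup B_j$ is a member. It contains no other $x_l$, so the other sets $B_l$ can be removed from it one at a time.
\end{proof}

Let $S$ be a maximal set of indices no two of which are in conflict. For $i\in S$, the \emph{anchor} $C_i$ is the set of generic points of $B_i$. Take as parameters the set $\{x_1,\ldots,x_n\}$ and the union $R$ of the anchors. For $x_i\in R$, the anchor $C_i$ consists exactly of the points of $R$ that lie in some neighborhood of $x_i$. So the family of anchors is definable.

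\subsection{The tree of anchors}

A member \emph{realizes} a nonempty set $I\subseteq S$ if it contains the anchors $C_i$ with $i\in I$ and is disjoint from the other anchors. If $I$ is realized, then by (M1) there is a smallest member $Y_I$ realizing it. By minimality, (M1) and (M2), every member $U$ satisfies the following.
\begin{itemize}
\item[(A1)] If $U$ contains the anchors of $I$, then $Y_I\subseteq U$.
\item[(A2)] If $U$ is disjoint from the anchors of $I$ and $U-Y_I$ is strong, then $U\cap Y_I=\emptyset$.
\end{itemize}

The set $S$ and its singletons are realized. If two realized sets overlap, then their union, intersection and differences are realized. Families with these properties are called \emph{weakly partitive}, and we use their structure theorem~\cite{CHM81} (see also~\cite{CGKKK25}). It says that the sets of the family that overlap no other set of the family form a hierarchy, and that at every inner node one of three cases occurs. The nonempty unions of children that belong to the family are either all such unions, or the intervals of a linear order on the children, or only the node and its single children.

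In our situation, the last case can occur only at a node with two children. Indeed, the nodes of $\Tt$ realize a binary hierarchy on $S$. This is a maximal laminar family, so it contains every set $J$ that overlaps no realized set. If $|J|\geq2$, then $J$ is thus a disjoint union of two realized sets, and each is a union of children of $J$. We conclude that \emph{the children of every inner node $J$ can be ordered so that every nonempty initial union is realized.}

For the root, redefine $Y_S=Y$. By (A1) and (A2), the sets $Y_J$, for nodes $J$, are nested or disjoint just as the nodes are. Together with the anchors and the singletons, the sets $P\cap Y_J$ form a definable hierarchy on $P$. Anchors have fewer than $2M$ points and need no further division. It remains to refine the nodes $P\cap Y_J$.

Fix $J$. Its \emph{pieces} are the sets $Y_I$ for the children $I$ of $J$; if $J=\{i\}$, the only piece is $C_i$. The pieces are disjoint strong subsets of $Y_J$. A point of $Y_J$ outside the pieces is \emph{free}. An \emph{atom} is a piece or a free point. If there is only one atom, there is nothing to refine. Otherwise the atoms correspond to the children of $P\cap Y_J$, so by the Refinement Lemma we may use sets of atoms as parameters.

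A member is \emph{admissible} if it splits no piece.

\begin{clm}\label{cl:star}
Let $U$ be a member that splits no anchor and has more than $q$ free points. Then the union $U^*$ of $U$ with all pieces that it meets is an admissible member.
\end{clm}
\begin{proof}
If $U$ meets a piece, then $U$ contains an anchor inside that piece. This is clear for a piece that is an anchor, and follows from (A2) otherwise. So the pieces can be added by (M1).
\end{proof}

\subsection{Sweeping away from a strong set}

For a strong set $C$, let $\Kk_C$ be the family of admissible members that contain $C$. It contains $Y$, and by (M1) it is closed under union and intersection. Two elements of $Y$ are in the same \emph{$C$-class} if they lie in the same sets of $\Kk_C$. The classes are partially ordered: $D\leq D'$ if every set of $\Kk_C$ that contains $D'$ also contains $D$. Every atom lies within one class.

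We show that one can always decompose down to the classes. The order may contain long independent chains, which cannot be synchronized by a formula. The point is that there are never three of them.

\begin{lem}\label{lem:sweep}
Let $\Omega$ be a nonempty set of atoms. From $C$, $\Omega$ and two subsets of $\Omega$ one can define a tree of nested partitions of $\Omega$, whose leaves are the nonempty traces on $\Omega$ of the $C$-classes. Every group of this tree is the trace on $\Omega$ of a Boolean expression in $O(q)$ members.
\end{lem}
\begin{proof}
Let $\Pi$ be the partial order on the classes that contain an atom of $\Omega$. Each of them contains a point. Call two chains \emph{unrelated} if no class of one is comparable with a class of the other.

First, $\Pi$ has no three pairwise unrelated chains of size $q+2$. Suppose it does. Let $T_i\in\Kk_C$ be the smallest set containing the $i$-th chain, and let $K\in\Kk_C$ be the smallest set containing the bottom class $D$ of the second chain. Put
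\[W=K\cup\bigcup_{i\neq j}(T_i\cap T_j),\qquad A_i=T_i-W.\]
The sets $A_i$ are disjoint, and $A_i$ contains all classes of the $i$-th chain other than $D$. So they are strong. Applying (M2) to $W\cup T_1\cup T_2$ and $W\cup T_3$ shows that $A_1\cup A_2$ is a member. Applying (M1) to this set and $T_1$ shows that $T_1\cup A_2$ is a member. It contains $C$ and splits no piece, so it lies in $\Kk_C$. But it contains the top of the second chain and not its bottom, a contradiction.

Next we describe an operation on finite partial orders. Take a longest chain $c_1<\dots<c_h$, and imagine a new element $c_{h+1}$ above everything. The $i$-th \emph{layer} consists of the elements $d$ for which $i$ is the least index with $d\leq c_i$. Suppose that $d_1<\dots<d_{2m}$ is a chain in the $i$-th layer. No chain below or at $c_i$ has more than $i$ elements. Hence $i\geq2m$, and none of $d_1,\ldots,d_m$ lies above $c_{i-m}$. None of them lies below or at $c_{i-1}$ either. So $d_1,\ldots,d_m$ is unrelated to $c_{i-m},\ldots,c_{i-1}$. Consequently, if the order has no $s$ pairwise unrelated chains of size $m$, then no layer has $s-1$ pairwise unrelated chains of size $2m$.

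Apply this operation to $\Pi$, and then once more inside every layer. The resulting sublayers have no chain of size $4(q+2)$. One parameter gives the first chain, and another gives the union of the chains of the second step. The nodes of our tree are the initial unions of layers, the layers, the initial unions of sublayers within a layer, the sublayers, and the single classes.

All nodes are convex subsets of $\Pi$. A nonempty group that is not a node lies within a sublayer, so it is a union of fewer than $4(q+2)$ antichains, and antichains are convex. A convex set is the difference of two downward closed sets. Finally, every nonempty downward closed set is the trace of a set in $\Kk_C$.
\end{proof}

The second property of classes is that a member which splits a class lies almost entirely inside it.

\begin{lem}\label{lem:confine}
Let $Q$ be a piece, and let an admissible member $U$ split a $Q$-class $D$. Then $U\cap Q=\emptyset$, the set $U-D$ contains no piece, and $U-D$ has at most $2q$ points.
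\end{lem}
\begin{proof}
As $U\notin\Kk_Q$, we have $U\cap Q=\emptyset$. Let $K\in\Kk_Q$ be the smallest set containing $D$. Let $K'$ be the union of the sets of $\Kk_Q$ that lie in $K$ and miss $D$. Then $D=K-K'$, and $K'$ is empty or belongs to $\Kk_Q$.

If $U\cap K'$ were strong, then $U\cup K'\in\Kk_Q$ by (M1). If $U-K$ were strong, then $K-U\in\Kk_Q$ by (M2), since $K-U$ contains $Q$. Both sets split $D$, so neither can happen. Thus $U-D$ is the union of the weak sets $U\cap K'$ and $U-K$. They split no piece, and pieces are strong, so they meet no piece.
\end{proof}

\subsection{Three rounds}

We refine $P\cap Y_J$ by applying Lemma~\ref{lem:sweep} in three rounds. Within a round it is applied to disjoint sets of atoms, so all applications can share their parameters. We consider only classes that contain an atom.

\subsubsection*{First round.} Let $Q_1$ be the first piece in an order whose initial unions are realized. Decompose the set of all atoms into $Q_1$-classes. These classes lie in $Y_J$, because $Y_J\in\Kk_{Q_1}$. Each contains at most one piece, because for a proper initial union $I$ the set $Y_I$ contains the pieces of $I$ and misses the others, by (A1) and (A2).

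\subsubsection*{Second round.} If a class of the first round contains a piece $Q$, decompose it further by intersecting it with the $Q$-classes. Leave the other classes alone. Call the resulting subsets of $Y_J$ \emph{cells}. Using Lemma~\ref{lem:confine} for $Q_1$ and, where applicable, for $Q$, we get:
\begin{itemize}
\item[($\dagger$)] an admissible member that splits a cell $D$ contains no piece and has at most $4q$ points outside $D$.
\end{itemize}

Say that $B_j$ \emph{resides} in a cell $D$ if it is disjoint from all pieces and has at most $4q$ points outside $D$. It then has more than $q$ free points in $D$.

\begin{clm}
At most one of the sets $B_j$ resides in a given cell.
\end{clm}
\begin{proof}
Suppose that two different sets $B_j$ and $B_l$ reside in $D$. Every anchor either lies in a piece or has at least $5q$ points outside $Y_J$. Hence $j\notin S$, and $j$ is in conflict with some $i\in S$. Likewise $l\notin S$, so $l\neq i$. Claim~\ref{cl:conflict} gives a member $U$ that contains $B_i\cup B_j$, misses $B_l$, and splits no anchor. By Claim~\ref{cl:star}, $U^*$ is an admissible member. It contains the free points of $B_j$ and none of the free points of $B_l$, so it splits $D$. But it contains $C_i$, and so contains a piece or has more than $4q$ points outside $D$. This contradicts~($\dagger$).
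\end{proof}

\subsubsection*{Third round.} If $B_j$ resides in a cell $D$, let $C=P\cap B_j\cap D$. This is a strong set of free points of $D$, so the sets $C$ of all cells can be given by one parameter. Decompose $D$ further by intersecting it with the $C$-classes. Leave the other cells alone.

\begin{clm}
Every set $D'$ left after the third round has fewer than $2M$ free points.
\end{clm}
\begin{proof}
Suppose otherwise, and let $D$ be the cell containing $D'$. Take a minimal node $B$ of $\Tt$ that contains at least $M$ of the free points of $D'$. It contains fewer than $2M$ of them, and so not all. It is a member, it contains some $B_j$, and it splits no anchor.

By Claim~\ref{cl:star}, $B^*$ is an admissible member, and it splits $D$. By~($\dagger$), $B^*$ contains no piece, so $B=B^*$, and $B$ has at most $4q$ points outside $D$. Thus $B_j$ resides in $D$, and the set $C$ used for $D$ in the third round is contained in $B$. Then $B\in\Kk_C$, so $B$ cannot split $D'$, a contradiction.
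\end{proof}

Finally, make the atoms of each remaining set $D'$ its children. A group at $D'$ consists of fewer than $2M$ points and at most one piece, and a piece is a member or a set of fewer than $2M$ points. The other new groups are described by Lemma~\ref{lem:sweep}. The sets $\Omega$ used there are given by expressions with a bounded number of members, because a class is a member or a difference of two members. So every group has an expression with $O(M)=O(tq)$ operands.

This proves the Fixed Rank Lemma. With it, the three lemmas of Section~\ref{sec:strategy} are established, and Theorems~\ref{thm:linear} and~\ref{thm:main} follow.

\section{Conclusions}

We have shown that one \pmso transduction finds, in every graph, a decomposition whose width is bounded in terms of the optimum, and that the same is true for directed graphs and for matroids over finite fields. The bound on the width appears in the analysis and in the choice of the parameters, but nowhere in the formulas.

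We did not obtain optimum width. The Pair Lemma and the hierarchy of cores use only sets of rank at most $k$. The loss occurs later, where we leave sets of exponentially many points undivided and pass from points back to cores. It is open whether a single transduction can achieve width polynomial in $k$. Also, our transduction guarantees only that some output has small width. For a given $k$ the other outputs can be filtered out, but we do not know how to do this with a formula independent of $k$.

Parity is used in two places: to express linear independence in a graph, and in the Coding Lemma. For each fixed $k$ it can be avoided~\cite{Sie26}. We do not know whether a single \mso transduction without counting works for all $k$.

\end{document}
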